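\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
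\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nz}{\smallsetminus\{0\}}

\title[Families of norms and orbits avoiding arbitrary sets]{Dirichlet improvability for families of norms\\ and orbits avoiding arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a diagonalizable flow on a finite volume homogeneous space $X$ be exponentially mixing. We prove that every subset of $X$ of Hausdorff dimension less than $\dim X-1$ is avoided by a full-dimensional set of bounded trajectories. No compactness, smoothness or transversality is assumed. We also prove that the critical locus of any norm on $\R^d$ has dimension at most $d(d-1)/2$, and extend this bound to families of norms. Consequently, with $d=m+n$, for any family of norms of Hausdorff dimension less than $d(d+1)/2-2$, the badly approximable $m\times n$ matrices which are Dirichlet-improvable for all norms of the family form a set of full dimension. All three bounds are optimal. The case of a single norm answers the full dimension part of a question of Kleinbock and Rao.
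\end{abstract}

\maketitle

\section{Introduction}

Fix $m,n\in\N$, put $d=m+n$, and let $\nu$ be a norm on $\R^d$. For $A$ in the space $M_{m,n}$ of real $m\times n$ matrices, consider the inequality
\begin{equation}\label{dirichlet}
\nu\big(t^{1/m}(A\vq-\vp),\,t^{-1/n}\vq\big)\le r,\qquad (\vp,\vq)\in\Z^{d}\nz .
\end{equation}
It is solvable for every $t>0$ when $r$ is the \textit{critical radius} $r_\nu$, that is, the largest $\nu$-length that a shortest nonzero vector of a unimodular lattice can have. For the supremum norm $r_\nu=1$, and this is Dirichlet's theorem. One calls $A$ \textit{Dirichlet-improvable} with respect to $\nu$, and writes $A\in\DI_\nu$, if for some $r<r_\nu$ the inequality \eqref{dirichlet} is solvable for all large $t$.

The set $\DI_\nu$ always has Lebesgue measure zero \cite{KR1}. In several cases it is known to be \textit{thick}, meaning that it has full Hausdorff dimension in every nonempty open set. For the supremum norm it contains the set $\BA$ of badly approximable matrices, by the work of Davenport and Schmidt \cite{DS}. Kleinbock and Rao proved the same inclusion for $(m,n)=(2,1)$ and norms whose unit ball is a cylinder over a planar domain \cite{KR2}. They also proved that $\DI_\nu$ is hyperplane absolute winning, hence thick, when $d=2$ and when $\nu$ is Euclidean \cite{KR1}. At the end of \cite{KR2} they asked whether a full dimension or winning statement is true for every norm. For a general norm, a lower bound for $\dim\DI_\nu$ comes from the set $\Sing\subset\DI_\nu$ of singular matrices, whose dimension is $mn-mn/d$ when $d\ge3$ \cite{KKLM,DFSU}.

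We prove thickness for every norm, and in fact for continuous families of norms at once. Equip the set of all norms on $\R^d$ with the metric
\[
\varrho(\nu,\nu'):=\sup_{\x\ne0}\left|\log\frac{\nu(\x)}{\nu'(\x)}\right|,
\]
and for a family $\cN$ of norms put $\DI_\cN:=\bigcap_{\nu\in\cN}\DI_\nu$. Throughout, $\dim$ denotes Hausdorff dimension.

\begin{thm}\label{main}
Let $\cN$ be any family of norms on $\R^d$ with
\begin{equation}\label{threshold}
\dim\cN<\frac{d(d+1)}2-2 .
\end{equation}
Then $\BA\cap\DI_\cN$ is thick in $M_{m,n}$. On the other hand, there is a family $\cN_0$ of dimension exactly $d(d+1)/2-2$ for which $\DI_{\cN_0}=\Sing$, and in particular $\BA\cap\DI_{\cN_0}=\varnothing$.
\end{thm}

The right hand side of \eqref{threshold} is positive, and it is at least $4$ when $d\ge3$. Since the $\ell^p$ norms form a one-dimensional family, we get

\begin{cor}\label{single}
The set $\DI_\nu$ is thick for every norm $\nu$ on $\R^d$. If $d\ge3$, the set of matrices which are Dirichlet-improvable with respect to all the $\ell^p$ norms, $1\le p\le\infty$, is thick.
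\end{cor}

For $d=2$ the $\ell^p$ norms are studied in detail in \cite{MS}. We note that the set $\DI_\cN$ in Theorem \ref{main} need not be hyperplane absolute winning, even when $\cN$ is compact and of arbitrarily small dimension; see Example \ref{notwinning}.

\smallskip

The earlier results all rest on a description of the \textit{critical locus} $\cL_\nu$, the set of unimodular lattices at which $r_\nu$ is attained. Such descriptions are available for very few norms, and already in the plane $\cL_\nu$ can be a fractal \cite{KRS}. We replace them by a bound which holds for all norms.

\begin{thm}\label{loci}
For any family $\cN$ of norms on $\R^d$,
\[
\dim\bigcup_{\nu\in\cN}\cL_\nu\le\dim\cN+\frac{d(d-1)}2 .
\]
\end{thm}

To make use of it, one needs trajectories avoiding a set about which nothing is known except its dimension. This is our main dynamical result. Let $G$ be a connected Lie group, $\Gamma$ a lattice in $G$, and $X=G/\Gamma$, with invariant probability measure $\mu$. Let $F=\{g_t:t\in\R\}$ be an $\Ad$-diagonalizable one-parameter subgroup of $G$. Its action is \textit{exponentially mixing} if for some $\gamma>0$ and $\ell\in\N$, and for all smooth $\varphi,\psi$ with square integrable derivatives,
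\begin{equation}\label{mixing}
\left|\int_X\varphi(g_tx)\psi(x)\,d\mu(x)-\int_X\varphi\,d\mu\int_X\psi\,d\mu\right|\ll e^{-\gamma t}\|\varphi\|_{\ell,2}\|\psi\|_{\ell,2}\qquad(t\ge0),
\end{equation}
where $\|\cdot\|_{\ell,2}$ is the $L^2$ Sobolev norm of order $\ell$. This holds, for example, when $G$ is simple with finite center and $\Ad g_1$ has an eigenvalue off the unit circle; see \cite{KMa1}.

\begin{thm}\label{avoid}
Suppose that the action of $F$ on $X$ is exponentially mixing, and let $Z$ be an arbitrary subset of $X$.
\begin{itemize}
\item[\rm(a)] If $\dim Z<\dim X$, then the set of $x\in X$ for which the closure of $\{g_jx:j=0,1,2,\dots\}$ is compact and disjoint from $Z$ is thick.
\item[\rm(b)] If $\dim Z<\dim X-1$, then the set of $x\in X$ for which the closure of $\{g_tx:t\ge0\}$ is compact and disjoint from $Z$ is thick.
\end{itemize}
\end{thm}

The bound in (b) is optimal, because countably many local cross-sections suffice to meet every orbit. Theorem \ref{content} below is a quantitative version in terms of Hausdorff content, and for compact $X$ its hypothesis is optimal up to a constant factor (Proposition \ref{unavoidable}).

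When $Z$ is empty, Theorem \ref{avoid} is due to Kleinbock and Margulis \cite{KMa1}, who also treated closed invariant null sets. Kleinbock \cite{K} obtained thickness, and An, Guan and Kleinbock \cite{AGK} the hyperplane absolute winning property, for orbits avoiding a $\mathcal C^1$ submanifold which is transversal to the expanding directions. The last two papers need no mixing assumption. Theorem \ref{avoid} shows that, as far as thickness is concerned, exponential mixing makes both smoothness and transversality unnecessary. The closest results for sets without any structure are those of Dolgopyat \cite{Do} on expanding maps and low-dimensional Anosov systems, and their nonuniform versions due to Campos and Gelfert \cite{CG1,CG2}. These rely on symbolic codings, which are not available for flows with additional neutral directions, such as those on the space of lattices in $\R^d$ for $d\ge3$.

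Here is another Diophantine consequence. Statements of this kind for countable $S$, with a winning conclusion, are proved in \cite{KW,AGK}.

\begin{cor}\label{values}
Let $S\subset[0,\infty)$ be any set with $\dim S<1$, and let $|\cdot|$ be the Euclidean norm. Then for a thick set of $A\in M_{m,n}$, no point of $S$ is a limit point of the numbers $|A\vq-\vp|^m|\vq|^n$, where $(\vp,\vq)\in\Z^d$ and $|\vq|\to\infty$.
\end{cor}

The paper is organized as follows. In \S\ref{lattices} we pass to the space of lattices and exhibit the family $\cN_0$. Theorem \ref{loci} is proved in \S\ref{critical} by an elementary perturbation argument. In \S\ref{equi} we quote an equidistribution theorem, which is the only deep input, and in \S\ref{construction} we use it to construct orbits avoiding a set of small content. The proofs of the results above are completed in \S\ref{completion}. The last section shows that the content condition is sharp and contains some remarks.

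\section{Reduction to the space of lattices}\label{lattices}

Let $X_d=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$, a manifold of dimension $d^2-1$. For a norm $\nu$ put
\[
\lambda_\nu(\Lambda):=\min_{\vv\in\Lambda\nz}\nu(\vv),\qquad r_\nu:=\max_{\Lambda\in X_d}\lambda_\nu(\Lambda),\qquad \cL_\nu:=\{\Lambda\in X_d:\lambda_\nu(\Lambda)=r_\nu\}.
\]
The function $\lambda_\nu$ is continuous, and by Mahler's criterion the set $\{\lambda_\nu\ge r\}$ is compact for each $r>0$. Write
\[
a_s:=\begin{bmatrix}e^{s/m}I_m&0\\0&e^{-s/n}I_n\end{bmatrix},\qquad u_A:=\begin{bmatrix}I_m&A\\0&I_n\end{bmatrix},\qquad\Lambda_A:=u_A\Z^d,
\]
and let $\omega(A)\subset X_d$ be the set of limit points of $a_s\Lambda_A$ as $s\to+\infty$. This set is invariant under all $a_s$, $s\in\R$. By Dani's correspondence \cite{Da}, $A\in\BA$ if and only if $\{a_s\Lambda_A:s\ge0\}$ is bounded, and $A\in\Sing$ if and only if $\omega(A)=\varnothing$. The following observation is from \cite{KR1}.

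\begin{prop}\label{dani}
$A\in\DI_\nu$ if and only if $\omega(A)\cap\cL_\nu=\varnothing$.
\end{prop}

\begin{proof}
With $t=e^s$, the inequality \eqref{dirichlet} is solvable exactly when $\lambda_\nu(a_s\Lambda_A)\le r$. Thus $A\notin\DI_\nu$ if and only if $\lambda_\nu(a_{s_k}\Lambda_A)\to r_\nu$ along some sequence $s_k\to\infty$. By compactness and continuity this is equivalent to $\omega(A)\cap\cL_\nu\ne\varnothing$.
\end{proof}

This already gives the second assertion of Theorem \ref{main}. Let $\mathcal Q$ be the manifold of positive definite quadratic forms of determinant one on $\R^d$. It has dimension $d(d+1)/2-1$, and the map $Q\mapsto\sqrt Q$ from $\mathcal Q$ to the space of norms is locally bi-Lipschitz.

\begin{prop}\label{sharp}
The family $\cN_0:=\{\sqrt Q:Q\in\mathcal Q,\ Q(\ve_1)=Q(\ve_d)\}$ has dimension $d(d+1)/2-2$, and $\DI_{\cN_0}=\Sing$.
\end{prop}

\begin{proof}
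Replacing $Q$ by $Q\circ a_{-s}$ subtracts $2s(1/m+1/n)$ from $\log\big(Q(\ve_1)/Q(\ve_d)\big)$. So this function is a submersion on $\mathcal Q$, which gives the dimension. Also, for each $Q\in\mathcal Q$ there is $s$ with $\sqrt{Q\circ a_{-s}}\in\cN_0$.

By Proposition \ref{dani}, $\Sing\subset\DI_{\cN_0}$. Suppose that $A\notin\Sing$, and take $\Lambda\in\omega(A)$. Choose $g\in\SL_d(\R)$ such that $g\Lambda$ is critical for the Euclidean norm. Then $\Lambda$ is critical for $\sqrt Q$, where $Q(\x)=|g\x|^2$, and $a_s\Lambda\in\omega(A)$ is critical for $\sqrt{Q\circ a_{-s}}$. For a suitable $s$ this norm lies in $\cN_0$, so $A\notin\DI_{\cN_0}$.
\end{proof}

We will repeatedly use two standard facts, valid for arbitrary sets. First, $\dim(Y\times\R^k)=\dim Y+k$ for any nonempty separable metric space $Y$. Second, if $E\subset\R^k\times\R^l$ has fibers of dimension at least $\sigma$ over all points of a nonempty open subset of $\R^l$, then $\dim E\ge\sigma+l$. This is Marstrand's slicing theorem; see \cite[2.10.25]{Fe}.

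\section{The critical loci of a family of norms}\label{critical}

The idea is that if $\Lambda$ and $(I+Y)\Lambda$ are nearby critical lattices with corresponding minimal vectors, then by convexity one can move a definite distance from $\Lambda$ in the \textit{opposite} direction $-Y$ without creating short vectors. The covolume cannot decrease along the way, and this keeps $Y$ away from the symmetric matrices. Second order arguments of this type go back to Korkine and Zolotareff, and were used by Swinnerton-Dyer \cite{SD} to count the minimal vectors of a critical lattice.

For a $d\times d$ matrix $Y$, let $\|Y\|$ be its Frobenius norm and let $\Sk Y:=(Y-Y^{\mathsf T})/2$ be its skew-symmetric part. Then
\begin{equation}\label{trace}
\tr Y^2=\|Y\|^2-2\|\Sk Y\|^2 .
\end{equation}

Call a norm \textit{normalized} if $r_\nu=1$. By scaling, a normalized norm has the following property: for any lattice $\Lambda\subset\R^d$ and $\kappa>0$,
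\begin{equation}\label{covol}
\nu(\vv)\ge\kappa\text{ for all }\vv\in\Lambda\nz\quad\Longrightarrow\quad\Lambda\text{ has covolume at least }\kappa^d.
\end{equation}
For a finite set $M\subset\Z^d\nz$ and $\eta\in\{1,\frac12,\frac13,\dots\}$, let $\mathscr C(M,\eta)$ be the set of pairs $(\nu,g)$, with $\nu$ normalized and $g\in\SL_d(\R)$, such that
\begin{itemize}
\item[(i)] $\nu(g\vv)=1$ for $\vv\in M$;
\item[(ii)] $\nu(g\vv)\ge1+\eta$ for all other $\vv\in\Z^d\nz$;
\item[(iii)] $\eta|\x|\le\nu(\x)\le|\x|/\eta$ for all $\x\in\R^d$.
\end{itemize}
Since lattices are discrete, every pair $(\nu,g)$ with $\nu$ normalized and $g\Z^d\in\cL_\nu$ belongs to one of these countably many sets.

\begin{lem}\label{cone}
There exist $s\in(0,1/2]$ and $C>0$, depending only on $d$ and $\eta$, with the following property. If $(\nu,g)$ and $(\nu',g')$ belong to $\mathscr C(M,\eta)$, and $g'=(I+Y)g$ with $\|Y\|\le s^2$, then
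\[
\|Y\|\le2\|\Sk Y\|+C\varrho(\nu,\nu').
\]
\end{lem}

\begin{proof}
We may assume that $y:=\|Y\|>0$. Let $s\le\eta^3/2$, and put $t:=s/y$ and $\eps:=e^{\varrho(\nu,\nu')}-1$. We estimate the vectors of the lattice $(I-tY)g\Z^d$.

Let $\vv\in M$ and $\vw=g\vv$. Then $\nu(\vw)=1$, and $\nu(\vw+Y\vw)\le(1+\eps)\nu'(g'\vv)=1+\eps$. The triangle inequality applied to
\[
(1+t)\vw=(\vw-tY\vw)+t(\vw+Y\vw)
\]
gives $\nu(\vw-tY\vw)\ge1-t\eps$. For any other $\vv\in\Z^d\nz$ and $\vw=g\vv$, conditions (ii) and (iii) give
\[
\nu(\vw-tY\vw)\ge(1-s/\eta^2)\,\nu(\vw)\ge(1-\eta/2)(1+\eta)\ge1 .
\]
As $\|tY\|=s<1$, the determinant of $I-tY$ is positive. Hence
\begin{equation}\label{detlower}
\det(I-tY)\ge1-dt\eps .
\end{equation}
Indeed, this is trivial if $t\eps\ge1$, and otherwise it follows from \eqref{covol} with $\kappa=1-t\eps$.

We now expand the determinant; the implied constants depend only on $d$. From $\det(I+Y)=1$ we get $\tr Y=O(y^2)$. So the matrix $U:=Y/y$ has $\|U\|=1$ and $\tr U=O(s^2)$, and
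\[
\det(I-tY)=1-s\tr U+\frac{s^2}2\big((\tr U)^2-\tr U^2\big)+O(s^3)=1-\frac{s^2}2\tr U^2+O(s^3).
\]
Comparing with \eqref{detlower}, we obtain $\tr U^2\le O(s)+2d\eps/(sy)$. Fix $s$ so small that the term $O(s)$ is at most $1/4$. Then either $y\le8d\eps/s$ or $\tr U^2\le1/2$. In the second case $\|\Sk U\|\ge1/2$ by \eqref{trace}. In both cases
\[
y\le2\|\Sk Y\|+8d\eps/s .
\]
Finally, $e^{\varrho(\nu,\nu')}\le\eta^{-2}$ by (iii), so that $\eps\le\eta^{-2}\varrho(\nu,\nu')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loci}]
We have $|\log(r_\nu/r_{\nu'})|\le\varrho(\nu,\nu')$. So the map $\nu\mapsto\nu/r_\nu$ is $2$-Lipschitz, and it does not change the critical locus. We may therefore assume that all norms in $\cN$ are normalized.

Fix $M$ and $\eta$, and take $s$ and $C$ from Lemma \ref{cone}. Cover $\SL_d(\R)$ by countably many open sets $V$ such that $\|g'g^{-1}-I\|\le s^2$ for all $g,g'\in V$. Fix one of them, fix $g_*\in V$, and define $\pi(g):=\Sk(gg_*^{-1})$.

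Let $(\nu,g),(\nu',g')\in\mathscr C(M,\eta)$ with $g,g'\in V$, and write $g'=(I+Y)g$. Then $\pi(g')-\pi(g)=\Sk(Ygg_*^{-1})$, which differs from $\Sk Y$ by at most $s^2\|Y\|\le\|Y\|/4$. Lemma \ref{cone} now gives
\[
\|Y\|\le4\|\pi(g')-\pi(g)\|+2C\varrho(\nu,\nu').
\]
Thus, on this set of pairs, $g$ is a Lipschitz function of $\big(\nu,\pi(g)\big)$. The skew-symmetric matrices form a space of dimension $d(d-1)/2$. We conclude that $\bigcup_{\nu\in\cN}\cL_\nu$ is covered by countably many Lipschitz images of subsets of $\cN\times\R^{d(d-1)/2}$, and the theorem follows.
\end{proof}

\begin{exmp}
Equality holds in Theorem \ref{loci} for every nonempty family of norms $\sqrt Q$, $Q\in\mathcal Q$. Indeed, let $\Lambda_0$ be critical for the Euclidean norm. Then $g^{-1}\Lambda_0$ is critical for the norm $\x\mapsto|g\x|$, and the resulting map $\SL_d(\R)\to\mathcal Q$ is a fibration with fiber $\operatorname{SO}(d)$.
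\end{exmp}

\section{Equidistribution: results of Kleinbock--Margulis and Kleinbock--Mirzadeh}\label{equi}

We return to the setting of Theorem \ref{avoid} and put $D:=\dim X$. A right-invariant Riemannian metric on $G$ induces a metric on $X$, whose open balls we denote by $B(z,r)$. Let $\Phi_t(h):=g_thg_{-t}$, and let
\[
H:=\{h\in G:\Phi_{-t}(h)\to e\text{ as }t\to+\infty\}
\]
be the expanding horospherical subgroup. It is nilpotent, and it is nontrivial because the action is mixing.

Let $P\ne\{e\}$ be a connected Lie subgroup of $H$ normalized by $F$, with Haar measure $dh$ and the induced right-invariant Riemannian metric. Write $|h|$ for the distance in $P$ from $h$ to $e$, and $B^P(r):=\{h\in P:|h|<r\}$. Then $|hh'|\le|h|+|h'|$ and $\dist(hx,x)\le|h|$. There are $C_0\ge1$ and $\alpha>0$ such that
\begin{equation}\label{contract}
|\Phi_{-t}(h)|\le C_0e^{-\alpha t}|h|\qquad(h\in P,\ t\ge0).
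\end{equation}

Say that $P$ \textit{equidistributes effectively} if there are $\lambda>0$ and $\ell\in\N$ with the following property. For every compact $K\subset X$ there is $C_K$ such that
\begin{equation}\label{eep}
\left|\int_Pf(h)\psi(g_thx)\,dh-\int_Pf\,dh\int_X\psi\,d\mu\right|\le C_K\|f\|_{C^\ell}\|\psi\|_{C^\ell}\,e^{-\lambda t}
\end{equation}
for all $x\in K$, $t\ge0$, $f\in C_c^\infty\big(B^P(1)\big)$ and $\psi\in C_c^\infty(X)$. This is a slightly weaker form of property (EEP) of \cite{KMi}. The next theorem is proved in \cite[\S2]{KMi}, following \cite{KMa1,KMa2}.

\begin{thm}[\cite{KMi}]\label{KM}
If the action of $F$ on $X$ is exponentially mixing, then $H$ equidistributes effectively. \qed
\end{thm}

For $z\in X$ and $0<r\le1/2$, convolve the indicator function of $B(z,4r)$ with a standard mollifier on $G$ supported in the $r$-ball around $e$. This gives a function $\psi_{z,r}\in C_c^\infty(X)$ with
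\begin{equation}\label{bump}
\psi_{z,r}\ge\mathbf 1_{B(z,3r)},\qquad\int_X\psi_{z,r}\,d\mu\ll r^D,\qquad\|\psi_{z,r}\|_{C^\ell}\ll r^{-\ell}.
\end{equation}
The implied constants do not depend on $z$, since the derivatives fall on the mollifier and balls in $X$ are images of balls in $G$.

Fix a smooth probability density $\phi$ on $P$ with compact support in $B^P(1/2)$. Fix also $\psi_0\in C_c^\infty(X)$ with $0\le\psi_0\le1$ and $\int\psi_0\,d\mu\ge7/8$, and from now on let $K:=\supp\psi_0$.

\begin{lem}\label{step}
Suppose that $P$ equidistributes effectively, and let $h$ be a random element of $P$ with density $\phi$. There are $T_0,L,C_1\ge1$ such that for all $x\in K$:
\begin{itemize}
\item[\rm(a)] $\PP(g_Thx\in K)\ge3/4$ whenever $T\ge T_0$;
\item[\rm(b)] $\PP\big(g_tyhx\in B(z,3r)\big)\le C_1r^D$ whenever $y\in P$, $|y|\le1/2$, $z\in X$, $0<r\le1/2$ and $t\ge L\log(1/r)$.
\end{itemize}
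\end{lem}

\begin{proof}
For (a), apply \eqref{eep} to $\phi$ and $\psi_0$. In (b), the density $\phi(y^{-1}\cdot)$ of $yh$ is supported in $B^P(1)$, and its $C^\ell$ norm is bounded independently of $y$. By \eqref{eep} and \eqref{bump} the probability is $\ll r^D+r^{-\ell}e^{-\lambda t}$. So any $L\ge(D+\ell)/\lambda$ will do.
\end{proof}

After enlarging $T_0$ and $L$ we may also assume that
\begin{equation}\label{constants}
C_0e^{-\alpha T_0}\le1/2,\qquad C_0r^{\alpha L}\le r\quad\text{for }0<r\le1/2 .
\end{equation}

\section{Orbits avoiding a set of small content}\label{construction}

For $Z\subset X$ and $\sigma>0$, the \textit{Hausdorff content} $\cH^\sigma_\infty(Z)$ is the infimum of $\sum_ir_i^\sigma$ over all finite or countable covers of $Z$ by balls $B(z_i,r_i)$. It vanishes when $\sigma>\dim Z$. Put
\[
E(Z):=\big\{x\in X:\text{the sequence }(g_jx)_{j\in\N}\text{ is bounded and has no limit point in }Z\big\}.
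\]

\begin{thm}\label{content}
Suppose that $P$ equidistributes effectively. There are $c,C,\delta_0>0$ with the following property. If $0<\delta<\delta_0$ and $Z\subset X$ satisfies
\begin{equation}\label{small}
\cH_\infty^{D-\delta}(Z)<c\delta,
\end{equation}
then for every $x\in X$ and every nonempty open $V\subset P$,
\[
\dim\{h\in V:hx\in E(Z)\}\ge\dim P-C\delta .
\]
\end{thm}

We build $h$ as an infinite product of random factors, one for each block of time of length $T\asymp1/\delta$. A visit to a ball of radius $r$ at time $j$ is settled between the times $j-L\log(1/r)$ and $j+L\log(1/r)$. Before this window its conditional probability is $O(r^D)$ by equidistribution, and after it the visit is determined by the factors already chosen. Inside the window we control it by a weighted sum of conditional probabilities. Such potentials originate with Erd\H os and Selfridge \cite{ES}, and the use of a window of logarithmic length is in the spirit of Peres and Schlag \cite{PS}. Boundedness is obtained by returning to $K$ after each block, as in \cite{KMa1}.

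\begin{proof}[Proof of Theorem \ref{content}]
Put $c:=1/(800LC_1)$. Choose $\delta_0<1$ so that $5L/\delta_0\ge T_0$ and $c\delta_0\le2^{-D}$. Let $T:=\lceil5L/\delta\rceil$, so that $T_0\le T\le6L/\delta$. By \eqref{small} there is a cover
\begin{equation}\label{cover}
Z\subset\bigcup_iB(z_i,r_i)\quad\text{with}\quad\sum_ir_i^{D-\delta}<c\delta .
\end{equation}
In particular $r_i\le1/2$ for all $i$. Until the last step we assume that $x\in K$.

\smallskip
\noindent\textbf{Step 1: a random product.}
Let $h_0,h_1,\dots$ be independent elements of $B^P(1/2)$ with density $\phi$. Let $\cF_k$ be the $\sigma$-algebra generated by $h_0,\dots,h_{k-1}$. Conditional probabilities given $\cF_k$ are defined everywhere, by integrating over $h_k,h_{k+1},\dots$. Put
\[
w_0:=e,\qquad w_{k+1}:=\Phi_{-kT}(h_k)\,w_k,\qquad x_k:=g_{kT}w_kx .
\]
Both $w_k$ and $x_k$ are $\cF_k$-measurable, and $x_{k+1}=g_Th_kx_k$. By \eqref{contract} and \eqref{constants} we have $|\Phi_{-T}(h)|\le|h|/2$. Hence the limits
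\[
\tau_k:=\lim_{l\to\infty}\Phi_{-lT}(h_{k+l})\cdots\Phi_{-T}(h_{k+1})\,h_k
\]
exist and satisfy $|\tau_k|\le1$. Moreover
\begin{equation}\label{tau}
\tau_k=\Phi_{-T}(\tau_{k+1})\,h_k\qquad\text{and}\qquad\tau_0=\Phi_{-kT}(\tau_k)\,w_k .
\end{equation}
So for all $j$ and $k$,
\begin{equation}\label{orbit}
g_j\tau_0x=g_{j-kT}\,\tau_kx_k=\Phi_{j-kT}(\tau_k)\,g_jw_kx .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the events to be avoided.}
Consider all pairs $(i,j)$, where $i$ indexes a ball in \eqref{cover} and $j$ is an integer with $j\ge L\log(1/r_i)$. To such a pair attach the integers
\[
a=a(i,j):=\left\lfloor\frac{j-L\log(1/r_i)}T\right\rfloor,\qquad b=b(i,j):=\left\lceil\frac{j+L\log(1/r_i)}T\right\rceil .
\]
Then $0\le a<b$ and $b-a\le2+2L\log(1/r_i)/T$. Since $T\ge5L/\delta$ and $2\log8<5$, it follows that
\begin{equation}\label{window}
8^{b-a}\le64\,r_i^{-\delta}.
\end{equation}
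Define the $\cF_b$-measurable event
\[
\mathcal A_{ij}:=\{g_jw_bx\in B(z_i,2r_i)\}.
\]
By \eqref{orbit}, \eqref{contract} and \eqref{constants}, the distance from $g_j\tau_0x$ to $g_jw_bx$ is at most $C_0e^{-\alpha(bT-j)}\le r_i$. Therefore
\begin{equation}\label{sandwich}
\{g_j\tau_0x\in B(z_i,r_i)\}\subset\mathcal A_{ij}\subset\{g_j\tau_0x\in B(z_i,3r_i)\}.
\end{equation}
Next, by \eqref{tau} and \eqref{orbit} we have $g_j\tau_0x=g_{j-aT}\,yh_ax_a$ with $y=\Phi_{-T}(\tau_{a+1})$. Here $|y|\le1/2$, the element $y$ is independent of $h_0,\dots,h_a$, and $j-aT\ge L\log(1/r_i)$. Conditioning on $y$ and applying Lemma \ref{step}(b), we get
\begin{equation}\label{birth}
x_a\in K\quad\Longrightarrow\quad\PP(\mathcal A_{ij}\mid\cF_a)\le C_1r_i^D .
\end{equation}

\smallskip
\noindent\textbf{Step 3: the potential.}
For $k\ge0$ put
\[
W_k:=\sum_{(i,j)\,:\ a\le k\le b}8^{\,b-k}\,\PP(\mathcal A_{ij}\mid\cF_k).
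\]
Write $W_k=W_k^{\rm old}+W_k^{\rm new}$, where the first part collects the terms with $a<k$ and the second those with $a=k$. For given $i$ and $k$ there are exactly $T$ integers $j$ with $a(i,j)=k$. So \eqref{window}, \eqref{birth} and \eqref{cover} show that
\begin{equation}\label{new}
x_k\in K\quad\Longrightarrow\quad W_k^{\rm new}\le64\,C_1T\sum_ir_i^{D-\delta}\le384\,LC_1c<\tfrac12 .
\end{equation}
Every pair which contributes to $W_{k+1}^{\rm old}$ also contributes to $W_k$, with a weight $8$ times as large. By the tower property,
\begin{equation}\label{old}
\EE\big(W_{k+1}^{\rm old}\mid\cF_k\big)\le W_k/8 .
\end{equation}

Let $\mathcal G_k\in\cF_k$ be the event that $x_l\in K$ and $W_l<1$ for all $l\le k$. As $W_0^{\rm old}=0$, the event $\mathcal G_0$ is certain by \eqref{new}. We claim that
\begin{equation}\label{half}
\PP(\mathcal G_{k+1}\mid\cF_k)\ge\tfrac12\quad\text{on }\mathcal G_k .
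\end{equation}
Indeed, on $\mathcal G_k$ the conditional probability that $x_{k+1}\notin K$ is at most $1/4$ by Lemma \ref{step}(a). The conditional probability that $W_{k+1}^{\rm old}\ge1/2$ is at most $1/4$ by \eqref{old} and Markov's inequality. If neither happens, then $W_{k+1}<1$ by \eqref{new}.

Suppose that all the events $\mathcal G_k$ occur. If some $\mathcal A_{ij}$ occurred, it would contribute $1$ to $W_{b(i,j)}$, which is impossible. By \eqref{sandwich}, the sequence $(g_j\tau_0x)$ then visits each of the open balls $B(z_i,r_i)$ only finitely often, so it has no limit point in $Z$. It is also bounded, because $g_{kT}\tau_0x=\tau_kx_k$ lies within distance $1$ of $K$ for every $k$. Thus
\begin{equation}\label{success}
\tau_0x\in E(Z)\quad\text{on }\bigcap_k\mathcal G_k .
\end{equation}

\smallskip
\noindent\textbf{Step 4: the dimension.}
Define a new law $\PP^*$ for the sequence $(h_k)$ by choosing its terms one after another: given $h_0,\dots,h_{k-1}$, the element $h_k$ has density $\phi$ conditioned on $\mathcal G_{k+1}$. By \eqref{half} this is well defined, $\PP^*\big(\bigcap_k\mathcal G_k\big)=1$, and
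\[
\PP^*(\mathcal B)\le2^k\,\PP(\mathcal B)\qquad\text{for all }\mathcal B\in\cF_k .
\]
Let $B\subset P$ be a ball of radius $\rho<1$, let $2B$ be the concentric ball of radius $2\rho$, and take $k:=\lceil\log(C_0/\rho)/(\alpha T)\rceil\ge1$. By \eqref{tau} and \eqref{contract}, the distance from $\tau_0$ to $w_k$ is at most $\rho$. Under $\PP$, the element $w_k$ is the product of $h_0$ and an independent element on its left, so it has a density bounded by $\sup\phi$. Hence
\[
\PP^*(\tau_0\in B)\le2^k\,\PP(w_k\in2B)\ll2^k\rho^{\dim P}\ll\rho^{\dim P-\frac{\log2}{\alpha T}} .
\]
Put $C:=\log2/(5\alpha L)$. By \eqref{success} and the mass distribution principle,
\begin{equation}\label{unit}
\dim\{\tau\in P:|\tau|\le1,\ \tau x\in E(Z)\}\ge\dim P-C\delta\qquad\text{for every }x\in K .
\end{equation}

\smallskip
\noindent\textbf{Step 5: arbitrary $x$ and $V$.}
Choose $v\in V$ and $0<\eps<1$ with $B^P(2\eps)v\subset V$. Apply \eqref{eep} at the point $vx$ to $\psi_0$ and a smooth probability density supported in $B^P(\eps)$. For every large integer $l$ this gives $h\in B^P(\eps)$ with $x':=g_lhvx\in K$. Take $l$ so large that also $C_0e^{-\alpha l}<\eps$. The diffeomorphism $\tau\mapsto\Phi_{-l}(\tau)hv$ of $P$ then maps $\{|\tau|\le1\}$ into $V$, and
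\[
g_l\,\Phi_{-l}(\tau)hvx=\tau x' .
\]
Since $g_lE(Z)=E(Z)$, the theorem follows from \eqref{unit} applied to $x'$.
\end{proof}

\section{Completing the proofs}\label{completion}

For $Z\subset X$ put $\widetilde Z:=\{g_sz:0\le s\le1,\ z\in Z\}$. This is a Lipschitz image of $Z\times[0,1]$, so
\begin{equation}\label{flowout}
\dim\widetilde Z\le\dim Z+1 .
\end{equation}
Suppose that $g_{t_k}x\to z\in Z$ with $t_k\ge0$. After passing to a subsequence, $\lceil t_k\rceil-t_k$ converges, and then $g_{\lceil t_k\rceil}x$ converges to a point of $\widetilde Z$. So, to avoid $Z$ in continuous time, it is enough to avoid $\widetilde Z$ in discrete time.

\begin{proof}[Proof of Theorem \ref{avoid}]
Suppose that $\dim Z<D$. Then \eqref{small} holds for all small $\delta>0$. By Theorems \ref{KM} and \ref{content}, the set $\{h\in H:hx\in E(Z)\}$ is thick in $H$ for every $x\in X$. Near any point, $X$ has smooth product coordinates in which the fibers are open pieces of $H$-orbits. Hence $E(Z)$ is thick in $X$ by the slicing theorem. It remains thick after we remove $\bigcup_{j\ge0}g_{-j}Z$, a set of dimension less than $D$. This proves (a). Part (b) follows by applying (a) to $\widetilde Z$ and using \eqref{flowout}.
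\end{proof}

For $X=X_d$ and $g_t=a_t$ the action is exponentially mixing, and $H=\{u_A:A\in M_{m,n}\}$. Applying Theorem \ref{content} to $\widetilde Z$ and $x=\Z^d$, and letting $\delta\to0$, we obtain

\begin{prop}\label{matrices}
If $Z\subset X_d$ and $\dim Z<d^2-2$, then $\{A\in\BA:\omega(A)\cap Z=\varnothing\}$ is thick in $M_{m,n}$. \qed
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z:=\bigcup_{\nu\in\cN}\cL_\nu$. By Theorem \ref{loci} and \eqref{threshold},
\[
\dim Z<\frac{d(d+1)}2-2+\frac{d(d-1)}2=d^2-2 .
\]
By Proposition \ref{dani}, the thick set given by Proposition \ref{matrices} is $\BA\cap\DI_\cN$. The second assertion is Proposition \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{values}]
The set
\[
\Sigma:=\{(\x,\y)\in\R^m\times\R^n:|\x|^m\in S\nz,\ |\y|=1\}
\]
has dimension at most $d-2+\dim S$, as one sees in polar coordinates. Let $Z$ be the set of lattices in $X_d$ which meet $\Sigma$. For each $\vv\in\Z^d\nz$ the map $g\mapsto g\vv$ from $\SL_d(\R)$ to $\R^d$ is a submersion. Therefore $\dim Z\le(d^2-1-d)+\dim\Sigma<d^2-2$.

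Take any $A\in\BA$ with $\omega(A)\cap Z=\varnothing$. Suppose that $|A\vq_k-\vp_k|^m|\vq_k|^n\to\sigma\in S$ with $|\vq_k|\to\infty$. Then $\sigma\ne0$ because $A\in\BA$. For $s_k:=n\log|\vq_k|$, the lattice $a_{s_k}\Lambda_A$ contains a vector $(\x_k,\y_k)$ with $|\y_k|=1$ and $|\x_k|^m\to\sigma$. Along a subsequence both the lattices and the vectors converge, and the limit lattice lies in $\omega(A)\cap Z$. This contradiction and Proposition \ref{matrices} finish the proof.
\end{proof}

\section{The limits of avoidance}\label{limits}

The hypothesis on $Z$ in Theorem \ref{avoid}(a) cannot be weakened to $\mu(Z)=0$, even for compact $Z$. More precisely, Theorem \ref{content} becomes false if the constant $c$ in \eqref{small} is taken large. The construction marks the largest point on each orbit, a device familiar from the theory of unavoidable sets of words; compare \cite{My}.

\begin{prop}\label{unavoidable}
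Suppose that $X$ is compact and that the action of $F$ is exponentially mixing. Then there is a compact set $Z\subset X$ with $\mu(Z)=0$ and $E(Z)=\varnothing$ such that $\cH^{D-\delta}_\infty(Z)\ll\delta$ for all small $\delta>0$.
\end{prop}

\begin{proof}
For a smooth function $f$ on $X$, to be chosen below, put
\[
Z:=\{x\in X:f(x)\ge f(g_kx)\text{ for all }k\in\Z\}.
\]
This set is compact. For any $x$, the set of limit points of $(g_jx)_{j\in\N}$ is compact, nonempty and invariant under $g_{\pm1}$. A point at which $f$ attains its maximum on this set belongs to $Z$. Thus $E(Z)=\varnothing$.

Let $\beta\ge1$ be such that $g_1$ and $g_{-1}$ are $e^\beta$-Lipschitz on $X$. For large $N\in\N$ put $\eps_N:=e^{-4\beta N}$ and
\[
R_N:=\{x:\dist(x,g_kx)\le\eps_N\text{ for some }1\le k\le N\}.
\]
Let $x\in R_N$, and let $j\in[N,2N]$ be a multiple of the corresponding $k$. Then $\dist(x,g_jx)\le2Ne^{2\beta N}\eps_N\le e^{-N}$. Cover $X$ by $O(r^{-D})$ balls $B(z,r)$, where $r=e^{-\kappa N}$ and $0<\kappa\le1$. For one of these balls, both $x$ and $g_jx$ lie in $B(z,3r)$. Applying \eqref{mixing} to the functions \eqref{bump} and summing over $z$ and $j$, we get
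\[
\mu(R_N)\ll Nr^{-D}\big(r^{2D}+r^{-2\ell}e^{-\gamma N}\big)\ll Ne^{-\kappa N},
\]
provided that $\kappa$ is fixed small enough.

Embed $X$ smoothly in a Euclidean space, and let $f$ be the inner product with a vector $\theta$ chosen uniformly from the unit ball. Put
\[
S_N:=\{x:|f(x)-f(g_kx)|\le\eps_N^2\text{ for some }1\le k\le N\}.
\]
The embedding is bi-Lipschitz, so a given $x\notin R_N$ belongs to $S_N$ with probability $O(N\eps_N)$. Hence $\sum_NN\mu(S_N)$ has finite expectation, and we can fix $\theta$ so that $\mu(S_N)\ll1/N$.

Let $Z_N$ be the $\eps_N^3$-neighborhood of $Z$. For large $N$, every $x\in Z_N$ satisfies
\[
f(g_kx)\le f(x)+O(e^{\beta N}\eps_N^3)\le f(x)+\eps_N^2\qquad(|k|\le N).
\]
So if both $x$ and $g_kx$ lie in $Z_N$ for some $1\le k\le N$, then $x\in S_N$. It follows that the sets $g_k(Z_N\smallsetminus S_N)$, $0\le k\le N$, are pairwise disjoint, and $\mu(Z_N)\le1/N+\mu(S_N)\ll1/N$.

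Consequently, for all small $r$ the $r$-neighborhood of $Z$ has measure $O\big(1/\log(1/r)\big)$. Thus $\mu(Z)=0$, and $Z$ can be covered by $O\big(r^{-D}/\log(1/r)\big)$ balls of radius $r$. Taking $r=e^{-1/\delta}$ gives $\cH_\infty^{D-\delta}(Z)\ll\delta$.
\end{proof}

Next we show that thickness in Theorem \ref{main} cannot be upgraded to the hyperplane absolute winning property.

\begin{exmp}\label{notwinning}
Let $m=n=1$ and $N\ge3$. Let $J$ be the Cantor set of numbers $A=[0;b_1,b_2,\dots]$ with all $b_k\in\{N,N+1\}$. It is covered by $2^k$ intervals of length $N^{-2k}$ for each $k$, so $\dim(J\times J)\le\log2/\log N<1$. For $\xi,\zeta\in J$ define a norm $\nu_{\xi,\zeta}$ on $\R^2$ by
\[
\nu_{\xi,\zeta}\big(u(1,\zeta)+v(-\xi,1)\big)^2=u^2+uv+v^2 .
\]
These norms form a compact family $\cN$ with $\dim\cN\le\log2/\log N$, so $\DI_\cN$ is thick by Theorem \ref{main}.

Let $A\in J$, with convergents $p_k/q_k$. For odd $k$, a positive diagonal matrix takes the basis $(q_{k-1}A-p_{k-1},q_{k-1})$, $(q_kA-p_k,q_k)$ of $\Lambda_A$ to $(1,\zeta_k)$, $(-\xi_k,1)$, where
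\[
\xi_k=[0;b_{k+1},b_{k+2},\dots],\qquad\zeta_k=[0;b_k,\dots,b_1].
\]
Along a subsequence, $(\xi_k,\zeta_k)$ converges to some $(\xi,\zeta)\in J\times J$. So $\omega(A)$ contains a dilate of the lattice spanned by $(1,\zeta)$ and $(-\xi,1)$. This lattice is hexagonal, hence critical, for $\nu_{\xi,\zeta}$. Therefore $\DI_\cN\cap J=\varnothing$. But $J$ is uniformly perfect, that is, hyperplane diffuse in $\R$, and every hyperplane absolute winning set meets every such set \cite[\S4]{BFKRW}.
\end{exmp}

We conclude with two remarks.

\begin{rem}
Theorem \ref{main} also holds for approximation with weights, where $a_s$ is replaced by $\operatorname{diag}(e^{i_1s},\dots,e^{i_ms},e^{-j_1s},\dots,e^{-j_ns})$ with positive weights and $\sum i_k=\sum j_l=1$, and $\BA$, $\DI_\nu$ and $\Sing$ are defined accordingly. The group $P=\{u_A\}$ may then be a proper subgroup of $H$. It still equidistributes effectively by \cite{KMa2,KMi}, so Theorem \ref{content} applies and the proofs are otherwise unchanged.
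\end{rem}

\begin{rem}
Our method does not address the winning part of the question in \cite{KR2}. It also uses the rate of mixing in an essential way, through the length of the window in \eqref{window}. It would be interesting to know whether Theorem \ref{main} remains true, with the same threshold, on nondegenerate submanifolds of $\R^m$.
\end{rem}

\end{document}
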